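\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand\T{\mathbf{T}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathscr{A}}
\newcommand\HH{\mathscr{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\go{G^{(0)}}
\newcommand\uG{\underline{G}}
\newcommand\uE{\underline{E}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Groupoid Crossed Products and Full Corners]{Continuous-Trace
  Groupoid Crossed Products and Full Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Van Erp and Williams proved that the crossed product of a
  continuous-trace $C^*$-algebra by a groupoid is Morita equivalent to
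  the $C^*$-algebra of a twist over an equivalent groupoid. We give an
  elementary proof, for both the full and the reduced algebras, by
  writing down an isomorphism of the twisted algebra onto a full
  corner of the stabilized crossed product. The argument uses no
  equivalence theorem, no disintegration theory and no separability.
\end{abstract}

\subjclass[2020]{46L05, 46L55}
\keywords{Groupoid crossed product, twist, continuous trace, full corner}
\maketitle

\section{Introduction}

Let $\alpha$ be an action of a locally compact group $G$ on the
compact operators $\K(H)$. The pairs $(x,V)$ in which $V$ is a unitary
implementing $\alpha_x$ form a central extension $E$ of $G$ by $\T$,
and Green showed that $\K(H)\rtimes_\alpha G\cong
C^*(G;E)\otimes\K(H)$ \cite[Theorem~18]{Gre}. If only a Morita
equivalence is wanted, a single unit vector $\xi\in H$ suffices. The
formula
\begin{equation}\label{eq:group}
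  \Psi(g)(x)=g(x,V)\,\theta_{\xi,V\xi}
\end{equation}
identifies $C^*(G;E)$ with the corner of the crossed product cut out
by the rank-one projection $\theta_{\xi,\xi}$. The purpose of this
note is to show that the same formula proves the groupoid version of
Green's theorem.

That version is due to van Erp and Williams \cite[Theorem~4.1]{vEW}.
They consider a dynamical system $(\A,G,\alpha)$ in which $G$ is a
second countable groupoid and $A=\Gamma_0(\go;\A)$ is a separable
continuous-trace algebra with spectrum $\go$. Over the members of a
suitable open cover of $\go$, the fibres of $\A$ are the compact
operators on the fibres of Hilbert bundles. The unitaries implementing
$\alpha$ form a twist $\uE$ over the pull-back $\uG$ of $G$ to the
cover, a construction that goes back to \cite[\S8]{KMRW}. The theorem
asserts that $\A\rtimes_\alpha G$ and $C^*(\uG;\uE)$ are Morita
equivalent, as are their reduced counterparts.

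The Hilbert bundles need not have unit sections. After tensoring with
$\ell^2$, however, a partition of unity provides them, and the
rank-one projections belonging to different members of the cover can
be made orthogonal. Their sum is a projection $P$ in $M(A\otimes\K)$.
We show that \eqref{eq:group}, summed over the cover, gives an
isomorphism
\[
  C^*(\uG;\uE)\cong P\bigl((\A\rtimes_\alpha G)\otimes\K\bigr)P
\]
onto a full corner, and does the same for the reduced algebras
(Theorem~\ref{thm:main}).

The proof in \cite{vEW} constructs an equivalence of Fell bundles and
then applies the equivalence theorems of Muhly and Williams
\cite[Theorem~6.4]{MW} and of Sims and Williams
\cite[Theorem~14]{SW}. The first of these rests on the disintegration
theorem for Fell bundles and on a delicate construction of approximate
identities, and it is the reason for the separability hypotheses.
Related work that passes from twists or Fell bundles to crossed
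products \cite{MT,IKSW} also goes through equivalence theorems. Here
that machinery is replaced by two identities for rank-one operators,
an isometry between $L^2$-spaces and the GNS construction. In
addition, we obtain the topology of $\uE$ directly from matrix
coefficients, so the auxiliary groupoids of isomorphisms and unitaries
in \cite{vEW} are not needed. Apart from definitions, only textbook
facts are quoted.

Several ingredients have precedents. When $G=\go$, our twist is of the
kind used by Raeburn and Taylor \cite{RT}, and the device of placing
local rank-one elements in orthogonal blocks of $A\otimes\K$ was used
by an Huef, Kumjian and Sims to produce diagonals in Fell algebras
\cite[Theorem~5.17]{aHKS}. Approximating the identity by sums
$\sum b^*Pb$ is familiar from Brown's work \cite{Bro}, and deducing
positivity from such approximations is the method of Rieffel
\cite{Rie} and Green \cite{Gre}. The closest relative of our
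comparison of universal norms is the theorem of Abadie and Ferraro on
hereditary subbundles of Fell bundles over groups
\cite[Theorem~4.3]{AF}. Fixing the phase of an implementing unitary by
means of a matrix coefficient is classical in the theory of projective
representations.

\section{Preliminaries}

Throughout, $G$ is a locally compact Hausdorff groupoid with a Haar
system $\{\lambda^u\}$, and $\lambda_u$ is the image of $\lambda^u$
under inversion, a measure on $G_u=s^{-1}(u)$. Inner products are
linear in the second variable, and $\theta_{h,k}$ is the operator
$l\mapsto\langle k,l\rangle h$.

\subsection{Bundles}
Our references for upper semicontinuous Banach bundles are
\cite[Appendix~A]{MW} and \cite[Appendix~C]{Wil}. We use two
elementary facts.

\smallskip
\noindent(B1) Let $\sigma$ be a continuous section with $\sigma(u)=b$.
A net $b_\nu$ lying over $u_\nu$ converges to $b$ exactly when
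$u_\nu\to u$ and $\|b_\nu-\sigma(u_\nu)\|\to0$. Consequently, a
fibrewise contractive bilinear or sesquilinear map of bundles is
continuous if it sends pairs of $\Gamma_0$-sections to continuous
sections.

\smallskip
\noindent(B2) Let $Q$ be a set of $\Gamma_0$-sections that is closed
under addition and under multiplication by nonnegative functions in
$C_c$. If $f\in\Gamma_0$ and $f(u)\in\overline{Q(u)}$ for all $u$,
then $f$ is a uniform limit of elements of $Q$. (Approximate $f$
within $\epsilon$ near each point of the compact set where
$\|f\|\ge\epsilon$, and patch with a partition of unity.)

\subsection{Crossed Products}
Let $(\A,G,\alpha)$ be a groupoid dynamical system. Thus $\A$ is an
upper semicontinuous $C^*$-bundle over $\go$ on which $G$ acts
continuously by isomorphisms $\alpha_x\colon A(s(x))\to A(r(x))$. Put
$A=\Gamma_0(\go;\A)$ and $\cB=\Gamma_c(G;r^*\A)$. We write convolution
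as juxtaposition, so the operations on $\cB$ are
\[
  (ff')(x)=\int f(t)\,\alpha_t\bigl(f'(t^{-1}x)\bigr)\,
  d\lambda^{r(x)}(t),\qquad f^*(x)=\alpha_x\bigl(f(x^{-1})\bigr)^*.
\]
This is a normed $*$-algebra for
\[
  \|f\|_I=\sup_{u\in\go}\max\Bigl\{\int\|f(x)\|\,d\lambda^u(x),\
  \int\|f(x)\|\,d\lambda_u(x)\Bigr\}.
\]
The algebra $A$ acts on $\cB$ by multipliers: $(af)(x)=a(r(x))f(x)$
and $(fa)(x)=f(x)\alpha_x(a(s(x)))$. Clearly
$\|af\|_I\le\|a\|\,\|f\|_I$.

As in \cite[\S1]{MW}, the universal norm $\|f\|$ is the supremum of
$\|\pi(f)\|$ over all $\|\cdot\|_I$-decreasing $*$-representations
$\pi$. The reduced norm $\|f\|_r$ is the supremum over the
representations induced from $A$ \cite[\S4.2]{SW}. The completions are
$\A\rtimes_\alpha G$ and $\A\rtimes_{\alpha,r}G$. Induction respects
direct sums and inclusions of kernels, so $\|f\|_r$ can be computed
from faithful representations of the fibres $A(u)$, with $u$ ranging
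over $\go$. If $A(u)$ acts nondegenerately on $H$, the unitary
$f\otimes h\mapsto\bigl(x\mapsto\alpha_x^{-1}(f(x))h\bigr)$ realizes
the induced representation on $L^2(G_u,\lambda_u;H)$ as
\begin{equation}\label{eq:regB}
  (\Lambda(f)\phi)(x)=\int\alpha_x^{-1}\bigl(f(xt^{-1})\bigr)\phi(t)\,
  d\lambda_u(t).
\end{equation}

\subsection{Twists and their Algebras}
A twist, or $\T$-groupoid, over $G$ is a central extension
$\go\times\T\to E\xrightarrow{q}G$ of topological groupoids that makes
$E$ a principal $\T$-bundle over $G$. The functions $g\in C_c(E)$ with
$g(ze)=zg(e)$ for $z\in\T$ form a $*$-algebra $C_c(G;E)$ under
\[
  (gg')(d)=\int g(e)g'(e^{-1}d)\,d\lambda^{r(d)}(q(e)),\qquad
  g^*(e)=\overline{g(e^{-1})}.
\]
Since $|g|$ is a function on $G$, the norms $\|g\|_I$ and $\|g\|$ are
defined as before. The reduced norm is $\|g\|_r=\sup_u\|L_u(g)\|$.
Here $L_u$ acts on the $L^2(\lambda_u)$-completion of the space of
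$\psi\in C_c(E_u)$ with $\psi(ze)=z\psi(e)$ by
\begin{equation}\label{eq:regC}
  (L_u(g)\psi)(e)=\int g(ed^{-1})\psi(d)\,d\lambda_u(q(d)).
\end{equation}
The two completions are $C^*(G;E)$ and $C^*_r(G;E)$.\footnote{Universal
  norms are sometimes defined using representations that are
  continuous in the inductive limit topology. The result is the same;
  see \cite{MW}, or \cite{BHM} for a treatment without separability.
  We make no use of this.}

\section{Building the Twist and the Projection}\label{sec:build}

From now on $A$ has continuous trace and spectrum $\go$. In this
section we recall the twist of \cite{vEW}, and then map it into the
rank-one partial isometries in the matrices over $\A$.

\subsection{The $\T$-Groupoid}
A continuous-trace algebra is locally Morita equivalent to the
functions on its spectrum \cite[Chapter~5]{RW}. That is, there are an
open cover $\{U_i\}$ of $\go$, continuous Hilbert bundles $\HH_i$ over
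$U_i$ with nonzero fibres, and $C_0(U_i)$-linear identifications
$\Gamma_0(U_i;\A)=\K(\Gamma_0(U_i;\HH_i))$. Fix any such data in which
each $U_i$ is $\sigma$-compact. This last condition is automatic if
$G$ is second countable, and in general it can be arranged by refining
the cover.

Let $Y=\coprod U_i$ and $\HH=\coprod\HH_i$, and write $H(y)$ for the
fibre of $\HH$ over $y=(i,u)$. Then $A(u)=\K(H(i,u))$ whenever
$u\in U_i$. By (B1), the maps $(a,h)\mapsto ah\in\HH$ and
$(h,k)\mapsto\theta_{h,k}\in\A$ are continuous.

The pull-back of $G$ to $Y$ is
\[
  \uG=\{\,(i,x,j):r(x)\in U_i,\ s(x)\in U_j\,\},
\]
which is equivalent to $G$ through $\coprod s^{-1}(U_i)$. For fixed
$i$ and $j$, the triples $(i,x,j)$ form a clopen subset of $\uG$. We
call it the \emph{$(i,j)$-sheet}; it is a copy of the open subset
$r^{-1}(U_i)\cap s^{-1}(U_j)$ of $G$. The Haar system of $\uG$ is the
inherited one: the measure at $(i,u)$ is the restriction of
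$\lambda^u$ on each $(i,j)$-sheet.

Let $\uE$ consist of all $e=(i,x,V,j)$ such that $(i,x,j)\in\uG$ and
$V\colon H(j,s(x))\to H(i,r(x))$ is a unitary with $\Ad V=\alpha_x$.
It is a groupoid with unit space $Y$ under
$(i,x,V,j)(j,t,W,k)=(i,xt,VW,k)$. We write
\[
  q(e)=(i,x,j),\qquad \dot e=x,\qquad e\cdot h=Vh,\qquad
  ze=(i,x,zV,j).
\]
The condition $\Ad V=\alpha_x$ says that
\begin{equation}\label{eq:cov}
  \alpha_{\dot e}(\theta_{h,k})=\theta_{e\cdot h,\,e\cdot k}
  \qquad\text{for }h,k\in H(s(e)).
\end{equation}

\begin{prop}\label{prop:twist}
  There is a topology on $\uE$ in which $e_\nu\to e$ if and only if
  \begin{enumerate}
  \item $q(e_\nu)\to q(e)$, and
  \item $e_\nu\cdot h_\nu\to e\cdot h$ whenever $h_\nu\in H(s(e_\nu))$
    and $h_\nu\to h$ in $\HH$.
  \end{enumerate}
  With this topology, $\uE$ is a twist over $\uG$.
\end{prop}

These are the convergent nets prescribed in \cite[\S3]{vEW}, so $\uE$
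is exactly the twist considered there. The proof is given in
\S\ref{sec:twistproof}.

\subsection{The Projection}
Each point of $U_i$ has a relatively compact neighborhood in $U_i$ on
which $\HH_i$ has a continuous section of norm one. Choose a locally
finite partition of unity on $U_i$ subordinate to these neighborhoods,
and multiply the sections by the square roots of its members. We
obtain sections $\xi_n\in\Gamma_c(U_i;\HH_i)$, indexed by a set $N_i$,
whose supports form a locally finite family and which satisfy
$\sum_{n\in N_i}\|\xi_n(\cdot)\|^2=1$ on $U_i$. Put $N=\coprod N_i$,
extend each $\xi_n$ by zero to $Y$, and let
\[
  \xi(y)=\sum_{n\in N}\xi_n(y)\otimes\delta_n\in H(y)\otimes\ell^2(N).
\]
Then $\xi(i,u)$ is a unit vector in $H(i,u)\otimes\ell^2(N_i)$, and
only finitely many $\xi_n$ are nonzero on any compact subset of $Y$.

Call an $N\times N$ matrix \emph{finite} if it has finitely many
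nonzero entries. Finite matrices over $A(u)$ act faithfully on each
$H(i,u)\otimes\ell^2(N)$. We apply $\alpha_x$ to matrices, and $e$ to
vectors, entry by entry, so that \eqref{eq:cov} continues to hold. For
$y\in Y$ and $e\in\uE$, define finite matrices
\[
  p(y)=\theta_{\xi(y),\,\xi(y)},\qquad
  w(e)=\theta_{\xi(r(e)),\,e\cdot\xi(s(e))}.
\]
Note that $w(ze)=\bar zw(e)$. If $q(e)=(i,x,j)$, then $w(e)$ has
entries in $A(r(x))$ and vanishes outside the block $N_i\times N_j$.
It follows from this and \eqref{eq:cov} that, whenever $\dot e$ and
$\dot d$ are composable in $G$,
\begin{equation}\label{eq:w}
  w(e)\,\alpha_{\dot e}(w(d))=
  \begin{cases}
    w(ed)&\text{if }s(e)=r(d),\\ 0&\text{otherwise,}
  \end{cases}
  \qquad \alpha_{\dot e}\bigl(w(e^{-1})\bigr)^*=w(e).
\end{equation}
Also, since $\theta_{h,h}M\theta_{k,k}=\langle h,Mk\rangle\theta_{h,k}$,
every finite matrix $M$ over $A(r(\dot e))$ satisfies
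\begin{equation}\label{eq:cut}
  p(r(e))\,M\,\alpha_{\dot e}\bigl(p(s(e))\bigr)
  =\bigl\langle\xi(r(e)),\,M(e\cdot\xi(s(e)))\bigr\rangle\,w(e).
\end{equation}

Finally, let $P(u)$ be the block diagonal matrix
\[
  P(u)=\sum_{i\,:\,u\in U_i}p(i,u).
\]
For $m,n\in N_i$, the entry $P_{mn}=\theta_{\xi_m,\xi_n}$ is
continuous with compact support in $U_i$, and so belongs to $A$. All
other entries vanish. Each $\supp\xi_m$ meets only finitely many of
the other supports, so each row and column of $P$ has finitely many
nonzero entries. As the blocks are projections, $P=P^*=P^2$.

\section{The Main Theorem}

Let $\K=\K(\ell^2(N))$, with matrix units $\varepsilon_{mn}$.

\begin{thm}\label{thm:main}
  Let $G$ be a locally compact Hausdorff groupoid with a Haar system,
  and let $(\A,G,\alpha)$ be a dynamical system such that
  $\Gamma_0(\go;\A)$ has continuous trace and spectrum $\go$. Let
  $\uG$, $\uE$ and $P$ be as in \S\ref{sec:build}. Then $P$ defines a
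  full multiplier projection of each of
  $(\A\rtimes_\alpha G)\otimes\K$ and
  $(\A\rtimes_{\alpha,r}G)\otimes\K$, and
  \begin{align*}
    C^*(\uG;\uE)&\cong P\bigl((\A\rtimes_\alpha G)\otimes\K\bigr)P,\\
    C^*_r(\uG;\uE)&\cong P\bigl((\A\rtimes_{\alpha,r}G)\otimes\K\bigr)P.
  \end{align*}
  In particular, $C^*(\uG;\uE)$ and $C^*_r(\uG;\uE)$ are Morita
  equivalent to $\A\rtimes_\alpha G$ and $\A\rtimes_{\alpha,r}G$,
  respectively.
\end{thm}

We first identify the corner algebraically. Let $\cC=C_c(\uG;\uE)$,
and let $\cD$ be the $*$-algebra of finite matrices over $\cB$. It is
dense in both stabilized crossed products, whose norms we denote by
$\|\cdot\|$ and $\|\cdot\|_r$. Both are dominated by the $*$-algebra
norm
\[
  \|F\|_1=\sum_{m,n}\|F_{mn}\|_I.
\]
Matrices over $A$ with finitely many nonzero entries in each row and
column act on $\cD$ as multipliers. In particular $P$ does, and
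$(PFP)(x)=P(r(x))F(x)\alpha_x(P(s(x)))$.

For $x\in G$, the symbol $\sum_{\dot e=x}$ will denote a sum with one
term for each $(i,x,j)\in\uG$, evaluated at any
$e\in q^{-1}(i,x,j)$. We use it only for $\T$-invariant summands. For
$g\in\cC$ and $F\in\cD$, put
\begin{align*}
  \Psi(g)(x)&=\sum_{\dot e=x}g(e)\,w(e),\\
  \Phi(F)(e)&=\bigl\langle\xi(r(e)),\,F(\dot e)(e\cdot\xi(s(e)))
  \bigr\rangle.
\end{align*}

\begin{prop}\label{prop:alg}
  These formulas define linear maps $\Psi\colon\cC\to\cD$ and
  $\Phi\colon\cD\to\cC$ such that
  \begin{enumerate}
  \item $\|\Psi(g)_{mn}\|_I\le\|g\|_I$ and $\|\Phi(F)\|_I\le\|F\|_1$;
  \item $\Psi$ is a $*$-homomorphism;
  \item $\Phi(\Psi(g))=g$ and $\Psi(\Phi(F))=PFP$.
  \end{enumerate}
  Hence $\Psi$ is a $*$-isomorphism of $\cC$ onto $P\cD P$.
\end{prop}

\begin{proof}
  Let $m\in N_i$ and $n\in N_j$. By Proposition~\ref{prop:twist}, the
  map $e\mapsto g(e)w(e)_{mn}$ is continuous. It is $\T$-invariant,
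  and descends to a compactly supported continuous section on the
  $(i,j)$-sheet with norm at most $|g|$. The extension of this section
  by zero to $G$ is $\Psi(g)_{mn}$. Since $r(\supp g)\cup s(\supp g)$
  is compact in $Y$, only finitely many entries are nonzero. Thus
  $\Psi(g)\in\cD$, and the first estimate holds.

  Next, $\Phi(F)$ is the finite sum of the continuous equivariant
  functions
  \[
    e\mapsto\bigl\langle\xi_m(r(e)),\,
    F_{mn}(\dot e)(e\cdot\xi_n(s(e)))\bigr\rangle .
  \]
  Such a function is bounded by $\|F_{mn}(\dot e)\|$. It is supported
  over the compact subset
  $\supp F_{mn}\cap r^{-1}(\supp\xi_m)\cap s^{-1}(\supp\xi_n)$ of a
  single sheet. Thus $\Phi(F)\in\cC$, and the second estimate holds.

  For (b), expand $\Psi(g)(t)\,\alpha_t(\Psi(g')(t^{-1}x))$. By
  \eqref{eq:w}, only the terms coming from pairs $(i,t,j)$,
  $(j,t^{-1}x,k)$ survive. Fix $d$ over $(i,x,k)$, and represent such
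  a pair by $e$ and $e^{-1}d$. Then
  \begin{align*}
    (\Psi(g)\Psi(g'))(x)
    &=\sum_{\dot d=x}\Bigl(\int\sum_{\dot e=t,\ r(e)=r(d)}
      g(e)g'(e^{-1}d)\,d\lambda^{r(x)}(t)\Bigr)w(d)\\
    &=\Psi(gg')(x).
  \end{align*}
  Similarly, the second part of \eqref{eq:w} gives
  \[
    \Psi(g)^*(x)=\sum_{\dot e=x}\overline{g(e^{-1})}\,
    \alpha_x\bigl(w(e^{-1})\bigr)^*=\Psi(g^*)(x).
  \]

  For (c), let $q(e)=(i,x,j)$. Only the $N_i\times N_j$ block of
  $\Psi(g)(x)$ contributes to $\Phi(\Psi(g))(e)$. That block is
  $g(e)w(e)$, and it contributes $g(e)$. Lastly, summing
  \eqref{eq:cut} over $\dot e=x$, with $M=F(x)$, gives
  $(PFP)(x)=\Psi(\Phi(F))(x)$.
\end{proof}

The next lemma shows that $P$ is full. It will also supply the
positivity needed to compare the universal norms.

\begin{lemma}\label{lem:full}
  For each $F\in\cD$, the element $F^*F$ is a $\|\cdot\|_1$-limit of
  finite sums of elements $R^*PR$ with $R\in\cD$.
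\end{lemma}

\begin{proof}
  Let $Q$ be the set of finite sums of elements $b^*P_{nn}b$ with
  $b\in A$ and $n\in N$. At each $u\in\go$ some $P_{nn}(u)$ is a
  positive operator of rank one, so $Q(u)$ contains all positive
  finite-rank operators in $A(u)$. By (B2), $Q$ is dense in the
  positive cone of $A$.

  Let $(a_\nu)$ be a positive contractive approximate identity for
  $A$. By (B2) again, each $f\in\cB$ is a uniform limit of sums of
  sections $x\mapsto\varphi(x)a(r(x))$ with $\varphi\in C_c(G)$ and
  $a\in A$. Hence $a_\nu f\to f$ uniformly. The supports stay inside
  $\supp f$, so $\|a_\nu f-f\|_I\to0$. Letting $A$ act on $\cD$
  entrywise, we conclude that $F^*F$ is a $\|\cdot\|_1$-limit of
  elements $F^*aF$ with $a\in Q$. It remains to note that
  \[
    F^*(b^*P_{nn}b)F=\sum_m R_m^*PR_m,\qquad
    R_m=(b\otimes\varepsilon_{nm})F,
  \]
  where $m$ runs over the finitely many nonzero rows of $F$.
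\end{proof}

\begin{prop}\label{prop:norm}
  For all $g\in\cC$, we have $\|\Psi(g)\|_r=\|g\|_r$ and
  $\|\Psi(g)\|=\|g\|$.
\end{prop}

We prove this in \S\ref{sec:normproof}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $B$ be either crossed product, let $C$ be the corresponding
  completion of $\cC$, and put $D=B\otimes\K$. For $F\in\cD$,
  \[
    F^*F=(PF)^*(PF)+(F-PF)^*(F-PF),\qquad FP=(PF^*)^*.
  \]
  So multiplication by $P$ on either side is contractive for the norm
  of $D$, and $P$ extends to a projection in $M(D)$. By
  Propositions~\ref{prop:alg} and~\ref{prop:norm}, $\Psi$ extends to
  an isomorphism of $C$ onto $\overline{P\cD P}=PDP$. By
  Lemma~\ref{lem:full}, the closed ideal spanned by $DPD$ contains
  $F^*F$, and hence $F$, for every $F\in\cD$. Thus $P$ is full, and
  $PD$ is a $PDP$--$D$ imprimitivity bimodule \cite[Example~3.6]{RW}.
  Since $D$ is Morita equivalent to $B$, so is $C$.
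\end{proof}

\section{Proof of Proposition~\ref{prop:twist}}\label{sec:twistproof}

For continuous sections $\eta$ and $\zeta$ of $\HH$, define the
\emph{coefficient}
\[
  c_{\eta,\zeta}(e)=\bigl\langle\eta(r(e)),\,e\cdot\zeta(s(e))
  \bigr\rangle .
\]
Give $\uE$ the weakest topology in which $q$ and all coefficients are
continuous. By \eqref{eq:cov},
\begin{equation}\label{eq:phase}
  \overline{c_{\eta,\zeta}(e)}\;e\cdot h
  =\alpha_{\dot e}\bigl(\theta_{h,\zeta(s(e))}\bigr)\,\eta(r(e))
  \qquad\text{for }h\in H(s(e)),
\end{equation}
and the right side is a continuous function of $(q(e),h)$. At any
given $e$ some coefficient is nonzero, so $(e,h)\mapsto e\cdot h$ is
continuous. Hence convergent nets satisfy (a) and (b). Conversely, (a)
and (b) force all coefficients to converge. This description of
convergence shows that multiplication is continuous. Inversion is
continuous because
$c_{\eta,\zeta}(e^{-1})=\overline{c_{\zeta,\eta}(e)}$.

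An isomorphism between algebras of compact operators is implemented by
a unitary, unique up to a scalar \cite[Proposition~1.6]{RW}. So $q$ is
onto, and $\T$ acts freely and transitively on its fibres. Let $c$ and
$c'$ be coefficients. Putting $h=\zeta'(s(e))$ in \eqref{eq:phase} and
pairing with $\eta'(r(e))$, we see that $\bar cc'$ descends to a
continuous function on $\uG$. In particular $|c|$ does, so
$W=q(\{c\ne0\})$ is open. The map
\[
  q^{-1}(W)\to W\times\T,\qquad
  e\mapsto\bigl(q(e),\,c(e)/|c(e)|\bigr),
\]
is a continuous equivariant bijection. Its inverse is continuous,
because every coefficient factors on $q^{-1}(W)$ as
\[
  c'=\frac{\bar cc'}{|c|}\cdot\frac{c}{|c|}.
\]
The sets $W$ cover $\uG$, so $\uE$ is a locally trivial principal
$\T$-bundle. It is therefore locally compact and Hausdorff, and $q$ is
open and proper. Finally, $((i,u),z)\mapsto(i,u,z1,i)$ is a continuous
map of principal $\T$-bundles from $Y\times\T$ to $q^{-1}(Y)$ over
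$Y$, and hence a homeomorphism. The extension is central because
scalars commute with unitaries. \qed

\section{Proof of Proposition~\ref{prop:norm}}\label{sec:normproof}

\subsection{The Reduced Norms}
Fix $y=(k,u)\in Y$. Apply \eqref{eq:regB} entrywise, with $H=H(y)$, to
get a representation $\Lambda_y$ of $\cD$ on
$L^2(G_u,\lambda_u;H(y)\otimes\ell^2(N))$. Then
$\|F\|_r=\sup_y\|\Lambda_y(F)\|$. Let $L_y$ be the representation
\eqref{eq:regC} of $\cC$. For $e\in\uE_y$, put
$v(e)=e^{-1}\cdot\xi(r(e))$, and for equivariant $\psi\in C_c(\uE_y)$
define
\[
  (T\psi)(x)=\sum_{\dot e=x,\ s(e)=y}\psi(e)\,v(e),\qquad x\in G_u.
\]
The vectors $v(e)$ in this sum have norm one and lie in different
subspaces $H(y)\otimes\ell^2(N_i)$. So $T$ extends to an isometry from
the space of $L_y$ into that of $\Lambda_y$, and
$(T^*\phi)(e)=\langle v(e),\phi(\dot e)\rangle$. By \eqref{eq:cov}, we
have $\theta_{v(e),v(d)}=\alpha_{\dot e}^{-1}(w(ed^{-1}))$. Hence
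$TL_y(g)T^*$ is the integral operator with kernel
\[
  (x,t)\mapsto
  \sum_{\substack{\dot e=x,\ \dot d=t\\ s(e)=s(d)=y}}
  g(ed^{-1})\,\theta_{v(e),v(d)}
  =\alpha_x^{-1}\bigl(\Psi(g)(xt^{-1})\bigr).
\]
That is, $TL_y(g)T^*=\Lambda_y(\Psi(g))$. Taking norms, and then the
supremum over $y$, gives $\|g\|_r=\|\Psi(g)\|_r$.

\subsection{The Universal Norms}
We first show that $\|\Psi(g)\|\le\|g\|$. Choose a finite set
$S\subset N$ such that the matrix $\Psi(g)$ vanishes outside
$S\times S$. The same is then true of
$\Psi((g^*g)^k)=(\Psi(g)^*\Psi(g))^k$ for all $k\ge1$. By
Proposition~\ref{prop:alg}(a),
\[
  \|\Psi(g)\|^{2k}=\bigl\|\Psi((g^*g)^k)\bigr\|
  \le|S|^2\,\|g\|_I^{2k}.
\]
Letting $k\to\infty$ gives $\|\Psi(g)\|\le\|g\|_I$. Thus $\Psi$ is a
$\|\cdot\|_I$-decreasing $*$-homomorphism into a $C^*$-algebra, and
$\|\Psi(g)\|\le\|g\|$ by the definition of the universal norm.

For the reverse inequality, let $\omega$ be a state of $C^*(\uG;\uE)$
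and put $\rho=\omega\circ\Phi$. By Proposition~\ref{prop:alg}, $\rho$
is a $\|\cdot\|_1$-continuous functional on $\cD$ with
$\rho\circ\Psi=\omega$ on $\cC$. For $R\in\cD$ we have
\[
  \Phi(R^*PR)=\Phi(R)^*\Phi(R),
\]
since the injective map $\Psi$ sends both sides to $PR^*PRP$. So
$\rho(R^*PR)\ge0$, and Lemma~\ref{lem:full} shows that $\rho$ is
positive. It extends to a positive functional on the Banach
$*$-algebra $\overline{\cD}$ obtained by completing $\cD$ in
$\|\cdot\|_1$.

Now apply the GNS construction. If $\|F\|_1<1$, the binomial series
gives a self-adjoint $Z$ in the unitization of $\overline{\cD}$ with
$Z^2=1-F^*F$. Then
\[
  \rho(R^*R)-\rho\bigl((FR)^*(FR)\bigr)=\rho\bigl((ZR)^*(ZR)\bigr)\ge0.
\]
Hence left multiplication defines a $\|\cdot\|_1$-decreasing
$*$-representation $\pi$ of $\cD$ on the Hilbert space obtained from
$\cD$ and the form $\langle[R],[R']\rangle=\rho(R^*R')$. For each $n$,
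the map $f\mapsto\pi(f\otimes\varepsilon_{nn})$ is a
$\|\cdot\|_I$-decreasing representation of $\cB$, so
\[
  \|\pi(f\otimes\varepsilon_{mn})\|^2
  =\|\pi(f^*f\otimes\varepsilon_{nn})\|\le\|f\|^2 .
\]
For each finite $S\subset N$, therefore, $\pi$ extends to a
$*$-homomorphism on the $C^*$-algebra of $S\times S$ matrices over
$\A\rtimes_\alpha G$. It follows that $\|\pi(F)\|\le\|F\|$ for all
$F\in\cD$. Taking $F=\Psi(g)$, we find that
\[
  \omega\bigl((g^*g)^2\bigr)=\rho\bigl((F^*F)^2\bigr)
  =\bigl\|\pi(F^*)[F]\bigr\|^2
  \le\|F\|^2\rho(F^*F)\le\|\Psi(g)\|^2\,\|g\|^2 .
\]
The supremum of the left side over all states $\omega$ is $\|g\|^4$.
Hence $\|g\|\le\|\Psi(g)\|$, which proves
Proposition~\ref{prop:norm}. \qed

\end{document}
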